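\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}}

\begin{document}

\title[Kelly's conjectures for even electorates]{Kelly's Conjectures for Even Electorates: A Proof in All but Finitely Many Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Does a majority winner become less likely when an election gains one alternative, or two voters?} Let $n$ voters rank $m$ alternatives independently and uniformly at random, and let $C(m,n)$ be the probability that some alternative is beaten by no other. Kelly (1974) conjectured that $C(m,n)>C(m+1,n)$ and $C(m,n)>C(m,n+2)$ for $m\geq3$, apart from a few small values of $n$. Kim and Shin (2026) recently proved this for odd $n$. For even $n$ there are ties, the winner need not be unique, and both conjectures have remained open. We prove both of them for even $n$ as soon as $\max\{m,n\}$ exceeds an absolute constant, with no condition on the relative size of $m$ and $n$. For $m=3$ we prove them without exception. Hence Kelly's conjectures hold for all but finitely many pairs $(m,n)$. The proof adapts the product argument that Das and Lahiri (2020) used for the central limit theorem over high dimensional rectangles.
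\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Condorcet observed in 1785 that pairwise majority voting may leave every alternative defeated. How often this happens is a classical question of social choice theory. Take three alternatives and an even number of voters who rank them at random. With two or four voters some alternative is always unbeaten. With six voters all three are beaten with probability $5/1296$. It is natural to expect the paradox to become steadily more likely as further pairs of voters, or further alternatives, are added. This paper is about that expectation.

Let $n$ voters choose rankings of the alternatives $1,\dots,m$ independently and uniformly. This model is called the impartial culture. Let $M_{ab}$ be the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. We say that $a$ \textit{beats} $b$ if $M_{ab}>0$, and that $a$ is a \textit{winner} if no alternative beats it. Put
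\[
d(a)=\max_{b\neq a}M_{ba},\qquad C(m,n)=\PP\Big(\min_a d(a)\leq 0\Big),
\]
so that $C(m,n)$ is the probability that a winner exists. Kelly (1974) made two conjectures, the first of which goes back to a suggestion of Black (1958):
\begin{enumerate}[label=(K.\arabic*)]
\item $C(m,n)>C(m+1,n)$ for $m\geq3$ and $n=3$ or $n\geq5$;
\item $C(m,n)>C(m,n+2)$ for $m\geq3$ and $n=1$ or $n\geq3$.
\end{enumerate}

Much of the work on $C(m,n)$ concerns its size. The limit as $n\to\infty$ with $m$ fixed was studied by Guilbaud (1952), Garman and Kamien (1968) and Niemi and Weisberg (1968). Caizergues et al.\ (2025) obtained further terms, again for fixed $m$, for the probability that a given alternative wins. May (1971) and Sauermann (2022) treated a fixed odd $n$ with $m\to\infty$, and Pittel (2025) let both parameters grow.

Progress on monotonicity was slower. Kelly (1974) showed that the value at an odd $n\geq 3$ is smaller than the values at its two even neighbours. Fishburn, Gehrlein and Maskin (1979) proved (K.1) for $n=3$, and for $m=3$ with $n$ odd. They proved (K.2) for $m\in\{3,4\}$ with $n$ odd, and for $m=3$ with $n$ even and large. Recently Kim and Shin (2026) proved both conjectures for every odd $n$. We know of no result that gives either conjecture for all $m$ at even a single even value of $n$.

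The even case has a difficulty of its own. For odd $n$ there is at most one winner, so $C(m,n)$ is the expected number of winners. For even $n$ it is the probability of a union of overlapping events. The overlap is not a negligible perturbation. For fixed $m$ it has order $n^{-1/2}$, whereas the difference in (K.2) has order $n^{-3/2}$. We show that there are absolute constants $c>0$ and $N_0$ such that
\begin{equation}\label{eq:intro}
C(m+1,n)\leq\Big(1-\frac cm\Big)C(m,n),\qquad C(m,n+2)\leq\Big(1-\frac1{n^2}\Big)C(m,n)
\end{equation}
for all $m\geq3$ and all even $n\geq4$ with $\max\{m,n\}\geq N_0$. This settles both conjectures for all large electorates, whatever the number of alternatives. It falls short of the full conjectures by a finite set of pairs. We have not computed $N_0$, and we do not expect the value given by our proof to be small enough for direct enumeration.

Our approach comes from Das and Lahiri (2020), who studied the central limit theorem over rectangles in $\mathbb R^p$ for sums of vectors with iid components. They write the probability of a rectangle as a product of $p$ one dimensional probabilities. They then estimate the error in each factor relative to its distance from one, using different bounds on different ranges, and this allows $p$ to be exponentially large in a power of $n$. In our problem, $\{a \text{ is a winner}\}$ is an orthant event for a sum of $n$ iid vectors with $p=m-1$ Rademacher components. These components become iid after a conditioning that is familiar in this subject (see Sauermann (2022)). The probability of the event is then $\E(1-R)^{m-1}$, where $R$ is the tail probability of a one dimensional Bernoulli sum. Relative estimates for $R$ do not involve $m$. Since we compare neighbouring electorates with each other, and not with a Gaussian limit, no upper bound on $\log m$ arises.

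Two further ingredients are needed. The first is an exact description of the law of $R$ along the curves traced out by Cram\'er's exponential tilting. It gives relative estimates in the whole tail. The second handles ties when $m$ is at most a power of $n$. We start from $n+1$ voters and either delete or add one. A single decisive comparison contributes exactly $1/(2n+2)$ to the difference in (K.2), and a coupling shows that profiles with several decisive comparisons contribute less in total.

Section \ref{sec:main} contains the assumptions and the theorems. Section \ref{sec:pf} contains the proofs.

\section{Main Results}\label{sec:main}

We work under the following assumptions.
\begin{enumerate}[label=(A.\arabic*)]
\item The rankings are independent, and each is uniform on the $m!$ linear orders.
\item $m\geq3$, and $n=2k$ is even with $n\geq4$.
\end{enumerate}
Assumption (A.1) is the model of Kelly's conjectures. In (A.2) the value $n=2$ has to be left out. With two voters the favourite of either voter is a winner, so $C(m,2)=1$ for all $m$. Note also that $C(m,n)>0$, so the bounds below are strict inequalities between the probabilities.

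The first theorem concerns the addition of an alternative.

\begin{theo}\label{theo:1}
There are absolute constants $c>0$ and $N_0$ such that, under (A.1) and (A.2),
\[
C(m+1,n)\leq(1-c/m)\,C(m,n)\quad\text{whenever }\max\{m,n\}\geq N_0.
\]
\end{theo}

The order $1/m$ cannot be improved, because for fixed $n$ the probability $C(m,n)$ decays like a power of $m$ (Lemma \ref{lem:fixed}). The second theorem concerns the addition of two voters.

\begin{theo}\label{theo:2}
There is an absolute constant $N_0$ such that, under (A.1) and (A.2),
\[
C(m,n+2)\leq(1-n^{-2})\,C(m,n)\quad\text{whenever }\max\{m,n\}\geq N_0.
\]
\end{theo}

For three alternatives no size condition is needed. In particular, the word ``large'' can be removed from the even case of Fishburn, Gehrlein and Maskin (1979).

\begin{theo}\label{theo:3}
Under (A.1), $C(3,n)>C(3,n+2)$ for every even $n\geq4$, and $C(3,n)>C(4,n)$ for every even $n\geq6$.
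\end{theo}

The proofs do not use the odd case. Combining the three theorems with the result of Kim and Shin (2026), that (K.1) and (K.2) hold for odd $n$, gives the following.

\begin{cor}
Conjectures (K.1) and (K.2) hold for all but finitely many pairs $(m,n)$. Any exception has $n$ even and $m\geq4$.
\end{cor}

\section{Proofs of the Results}\label{sec:pf}

The letters $c$ and $K$ denote positive absolute constants that may change from line to line. Unless a parameter is said to be fixed, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform in everything else. We write $\Phi$ for the standard normal cdf, $\bar\Phi=1-\Phi$, $t_+=\max\{t,0\}$ and $\E[Y;A]=\E[Y1_A]$.

We generate the rankings from iid uniform variables $U_{ia}$ on $(0,1)$, with voter $i$ preferring $a$ to $b$ when $U_{ia}>U_{ib}$. Put $U_a=(U_{1a},\dots,U_{na})$. For $x\in[0,1]^n$, let $S$ be, under $\PP_x$, a sum of independent Bernoulli variables with means $x_1,\dots,x_n$. Define
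\[
R=\PP_x(S\leq k-1),\qquad Q=1-R,\qquad \gamma=\gamma_n=\frac{2k}{k+1}.
\]
Inside an expectation, $x$ is uniform on $(0,1)^n$. Let $F_n$ be the cdf of $R$. Given $U_a=x$, the other alternatives beat $a$ independently, each with probability $R$. So the expected number of winners is
\begin{equation}\label{eq:lambda}
\lambda(m,n)=m\E Q^{m-1}=m(m-1)\int_0^1(1-r)^{m-2}F_n(r)\,dr,
\end{equation}
and
\begin{equation}\label{eq:dlambda}
\lambda(m,n)-\lambda(m+1,n)=m\E[RQ^{m-1}]-\E Q^m.
\end{equation}
For $m\geq4$ and $0\leq s\leq3$ we have $r^s(1-r)^{m-3}\leq Km^{-s}e^{-mr/8}$ on $[0,1]$. Hence, if a measure $\pi$ on $[0,1]$ satisfies $\pi([0,r])\leq Ar^\gamma$ for all $r$, then
\begin{equation}\label{eq:power}
\int r^s(1-r)^{m-3}\,d\pi(r)\leq KAm^{-s-\gamma}.
\end{equation}

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:reduce}
Under (A.1) and (A.2),
\begin{align}
0\leq\lambda(m,n)-C(m,n)&\leq m^2\E[F_n(R)Q^{m-2}],\label{eq:red1}\\
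C(m,n)-C(m+1,n)&\geq\lambda(m,n)-\lambda(m+1,n)-2m^2\E[RF_n(R)Q^{m-2}].\label{eq:red2}
\end{align}
\end{lem}

\pf{Lemma \ref{lem:reduce}}
Let $W_m$ be the number of winners among the first $m$ alternatives, so that $\lambda(m,n)-C(m,n)=\E(W_m-1)_+$. Let $R_*$ be the larger of the values of $R$ at $U_1$ and $U_2$. Given $U_1$ and $U_2$, both $1$ and $2$ are winners with probability at most $(1-R_*)^{m-2}$. Also $\E g(R_*)\leq2\E[g(R)F_n(R)]$ for every $g\geq0$. Since $(W_m-1)_+\leq\binom{W_m}2$, this gives \eqref{eq:red1}.

Let $W'$ be the number of the $W_m$ winners that are beaten by alternative $m+1$. Then $W_{m+1}\geq W_m-W'$, and so $(W_m-1)_+-(W_{m+1}-1)_+\leq W'(W_m-1)$. The right side has mean at most $m^2\E[R_*(1-R_*)^{m-2}]$, which gives \eqref{eq:red2}. \qed

\medskip
The next lemma follows the scaling argument of Sauermann (2022) for odd $n$.

\begin{lem}\label{lem:fixed}
Fix an even $n\geq4$. There is $I_n\in(0,\infty)$ such that, as $m\to\infty$,
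\[
C(m,n)\sim I_nm^{1-\gamma},\qquad C(m,n)-C(m+1,n)\geq(\gamma-1-o(1))I_nm^{-\gamma}.
\]
\end{lem}

\pf{Lemma \ref{lem:fixed}}
Let $e_{k+1}$ be the elementary symmetric polynomial of degree $k+1$ in $n$ variables. Lemma 3 of Sauermann (2022) states that $\int_{(0,\infty)^n}\exp(-e_l)\leq(n!)^2$ for $1\leq l<n$. As $k+1<n$, the integral $I_n=\int_{(0,\infty)^n}\exp(-e_{k+1})$ is finite. By homogeneity, $\int\exp(-se_{k+1})=s^{-\gamma}I_n$ for $s>0$, and so $\int e_{k+1}\exp(-e_{k+1})=\gamma I_n$.

Put $z_i=1-x_i$. Then $R=\PP_x(n-S\geq k+1)$ and $e_{k+1}(z)=\E_x\binom{n-S}{k+1}$. Thus $2^{-n}e_{k+1}(z)\leq R\leq e_{k+1}(z)$. Moreover, $R$ is a polynomial in $z$ whose part of lowest degree is $e_{k+1}(z)$. Substituting $z=m^{-1/(k+1)}y$ and using dominated convergence, we get
\[
m^\gamma\E Q^{m-1}\to I_n,\qquad m^{\gamma+1}\E[RQ^{m-1}]\to\gamma I_n.
\]
Since $F_n(1/m)\leq e\,\E Q^{m-1}$, we also have $F_n(r)=O(r^\gamma)$. By \eqref{eq:power}, the error terms in \eqref{eq:red1} and \eqref{eq:red2} are $O(m^{2-2\gamma})$ and $O(m^{1-2\gamma})$. Because $\gamma>1$, the lemma follows from \eqref{eq:lambda} and \eqref{eq:dlambda}. \qed

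\medskip
To study $R$ for large $n$ we use exponential tilting. For $u\in(0,1)$ and real $t$, let
\[
u(t)=\frac{ue^t}{1-u+ue^t},
\]
and apply this map to vectors componentwise. Put $\alpha=\PP_x(S=k-1)$ and $\beta=\PP_x(S=k)$. Replacing $x$ by $x(t)$ multiplies $\beta/\alpha$ by $e^t$. Hence each $x\in(0,1)^n$ can be written in exactly one way as $x=u(t)$ with $\alpha=\beta$ at $u$. We call $u$ the \textit{base point} of $x$. For a given $u$, we regard $R,Q,\alpha,\beta$ as functions of $t$, and define
\begin{gather*}
p_j=\PP_u(S=k+j),\qquad p=p_0=p_{-1},\qquad H=\Big(\prod_iu_i\Big)^{-1/(k+1)}\geq1,\\
D(t)=e^{-kt}\prod_i(1-u_i+u_ie^t),\qquad \mu(t)=(\log D)'(t)=\sum_iu_i(t)-k,\\
\sigma^2=\mu'(0)=\sum_iu_i(1-u_i),\qquad Z=\int_{-\infty}^\infty D^{-2},\qquad T(t)=\frac1Z\int_t^\infty D^{-2}.
\end{gather*}
Since $\PP_{u(t)}(S=k+j)=p_je^{jt}/D(t)$, we have
\begin{equation}\label{eq:tilt}
\beta=\frac pD,\qquad\alpha=\frac{pe^{-t}}D,\qquad R=\frac1D\sum_{j\geq1}p_{-j}e^{-jt}.
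\end{equation}
Also $|\mu|\leq k$ and $|\mu''|\leq\mu'\leq n/4$. The bound on $\mu''$ implies
\begin{equation}\label{eq:mu}
|\mu(t)-\mu(0)|\geq\max\{\sigma^2,\mu'(t)\}\,(1-e^{-|t|}).
\end{equation}
Let $S^{(i)}$ be $S$ without its $i$th term, and let $\tau_i=\partial Q/\partial x_i=\PP_x(S^{(i)}=k-1)$. Counting the ones on $\{S=k\}$ and the zeros on $\{S=k-1\}$ gives
\begin{equation}\label{eq:count}
\sum_ix_i\tau_i=k\beta,\qquad\sum_i(1-x_i)\tau_i=(k+1)\alpha.
\end{equation}
Finally, define $\delta_i$ by requiring that $\tau_i=p(1+\delta_i)$ at $x=u$.

\begin{lem}\label{lem:line}
The following hold for every base point $u$.
\begin{enumerate}[label=(\alph*)]
\item If $x=u(t)$ is uniform on $(0,1)^n$, then given $u$ the variable $t$ has density $D^{-2}/Z$.
\item $p\geq1/(n+1)$ and $p_{-1}\geq p_{-2}\geq\cdots$. At $x=u(t)$,
\begin{equation}\label{eq:tau}
x_i\tau_i=\beta(1+\delta_i)u_i,\qquad(1-x_i)\tau_i=\alpha(1+\delta_i)(1-u_i).
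\end{equation}
Moreover $\delta_i\geq0$, $\sum\delta_i=1$, $\sum(1+\delta_i)u_i=k$ and $-1\leq\mu(0)\leq0$.
\item For all $t$, we have $Q'\geq QR$ and
\begin{equation}\label{eq:crude}
\frac{e^{-(k+1)t_+}}{n+1}\leq R\leq(He^{-t})^{k+1},\qquad T\leq Kn^4H^2R^\gamma.
\end{equation}
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:line}}
(a) In the coordinates $\log(x_i/(1-x_i))$, tilting is translation by $(t,\dots,t)$. In these coordinates the uniform law has density $\prod x_i(1-x_i)=D(t)^{-2}\prod u_i(1-u_i)$.

(b) The law of a Bernoulli sum is log-concave, and $p_{-1}=p_0$. So $p$ is the largest of the $n+1$ probabilities, and the first two claims follow. At $x=u(t)$ we have $\tau_i=p(1+\delta_i)e^{-t}(1-u_i+u_ie^t)/D$, which gives \eqref{eq:tau}. Summing \eqref{eq:tau} and using \eqref{eq:count} gives the values of the two sums. Now work at $x=u$ and put $\tau_i^\pm=\PP_u(S^{(i)}=k-1\pm1)$. Then
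\[
p=(1-u_i)\tau_i+u_i\tau_i^-=u_i\tau_i+(1-u_i)\tau_i^+.
\]
If $\tau_i<p$, then both $\tau_i^\pm$ exceed $\tau_i$, contrary to log-concavity. So $\delta_i\geq0$, and $\mu(0)=-\sum\delta_iu_i\in[-1,0]$. The same two equations give the formula
\begin{equation}\label{eq:delta}
p\,\delta_i=u_i(1-u_i)(2\tau_i-\tau_i^+-\tau_i^-).
\end{equation}

(c) We have $Q'=\operatorname{Cov}_x(S,1_{\{S\geq k\}})\geq QR$. Let $t\geq0$. Then $e^{kt}\prod u_i\leq D\leq e^{kt}$ and $pe^{-t}\leq RD\leq e^{-t}$, which gives the bounds on $R$. It follows that
\[
D^{-2}\leq(n+1)^2R^2e^{2t}\leq(n+1)^2H^2R^\gamma.
\]
Also $-R'\geq Q(0)R\geq R/(n+1)$, so $\int_t^\infty R^\gamma\leq(n+1)R(t)^\gamma$. Finally $Z\geq2/n$, because $D\leq e^{k|t|}$. This proves the bound on $T$. For $t<0$, all three bounds follow from $1\geq R\geq R(0)\geq1/(n+1)$. \qed

\begin{lem}\label{lem:asy}
There is an absolute constant $r_0>0$ such that the following hold for large $n$ and every base point with $\sigma^2\geq n/8$.
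\begin{enumerate}[label=(\alph*)]
\item $p=(2\pi\sigma^2)^{-1/2}(1+O(1/n))$ and $\delta_i=\sigma^{-2}u_i(1-u_i)(1+O(1/n))$.
\item For $t\geq1$, we have $\mu(t)\geq cn$ and
\[
R=\frac{1+O(1/n)}{\sqrt{2\pi}\,\sigma(e^t-1)D},\qquad
\frac T{R^2}=\frac{\sqrt\pi\,\sigma^3(e^t-1)^2}{\mu}\big(1+O(1/n)\big).
\]
\item $T\geq cR^\gamma$ for all $t$.
\item If $R(t)\leq r_0$, then $t>0$ and $-T'/T\geq\frac32(-R'/R)$ at $t$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:asy}}
(a) Let $\varphi$ be the characteristic function of $S-\E_uS$ under $\PP_u$. Then $|\varphi(s)|\leq e^{-cns^2}$ for $|s|\leq\pi$. Near zero, $\log|\varphi(s)|=-\sigma^2s^2/2+O(ns^4)$ and $\arg\varphi(s)=O(n|s|^3)$. Hence, for real $z$ and $|s|\leq\pi$,
\[
\operatorname{Re}\big[\varphi(s)e^{-\mathrm{i}sz}\big]=e^{-\sigma^2s^2/2}+O\big((z^2s^2+ns^4+n^2s^6)e^{-cns^2}\big).
\]
Fourier inversion with $z=j-\mu(0)$ gives
\begin{equation}\label{eq:llt}
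p_j=(2\pi\sigma^2)^{-1/2}\big(1+O((1+j^2)/n)\big).
\end{equation}
The same estimate applies to $S^{(i)}$, which has mean $k+O(1)$ and variance $\sigma^2+O(1)$. Inserting the factor $2-2\cos s$ in the inversion integral gives
\[
2\tau_i-\tau_i^+-\tau_i^-=(2\pi)^{-1/2}\sigma^{-3}(1+O(1/n)).
\]
Now (a) follows from \eqref{eq:delta}.

(b) The bound on $\mu$ comes from \eqref{eq:mu}, and the formula for $R$ from \eqref{eq:tilt} and \eqref{eq:llt}. For $|t|\leq n^{-1/3}$, a Taylor expansion of $\log D$ gives
\[
\tfrac12\big(D(t)^{-2}+D(-t)^{-2}\big)=e^{-\sigma^2t^2}\big(1+O(t^2+nt^4+n^2t^6)\big).
\]
For $|t|>n^{-1/3}$, convexity gives $\log D(t)\geq cn^{2/3}|t|$. So $Z=\sqrt\pi\,\sigma^{-1}(1+O(1/n))$. Since $0\leq\mu'\leq n/4$,
\begin{equation}\label{eq:mills}
\int_0^\infty e^{-2\mu(t)s-ns^2/4}\,ds\leq ZD(t)^2T(t)\leq\int_0^\infty e^{-2\mu(t)s}\,ds.
\end{equation}
For $t\geq1$ both integrals are $(1+O(1/n))/(2\mu)$. This proves (b).

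(c) Let $t\geq0$ and $w=1+\sqrt n\min\{t,1\}$. As $\mu(t)\leq n\min\{t,1\}$, \eqref{eq:mills} gives $T\geq c/(wD^2)$. By \eqref{eq:tilt},
\[
RD\leq e^{-t}\min\{1,p/(1-e^{-t})\}\leq Ke^{-t}/w.
\]
Hence $T\geq cR^2e^{2t}$, and this is at least $cR^\gamma$ by the first inequality in \eqref{eq:crude}. For $t<0$, use $T(t)\geq T(0)\geq c$.

(d) At $t_0=6/\sqrt n$, the sum $S$ has mean $k+O(\sqrt n)$ and variance of order $n$. By the Berry--Esseen theorem, $R(t_0)>r_0$ for some absolute $r_0>0$. So $R(t)\leq r_0$ forces $t>t_0$. For such $t$, \eqref{eq:mu} gives $\mu(t)(1-e^{-t})\geq\sigma^2(1-e^{-t_0})^2-1\geq3$. Since $p_{-j}$ is nonincreasing in $j\geq1$,
\[
-\frac{R'}R=\mu+\frac{\sum_{j\geq1}jp_{-j}e^{-jt}}{\sum_{j\geq1}p_{-j}e^{-jt}}\leq\mu+\frac1{1-e^{-t}}\leq\frac43\mu.
\]
On the other hand, $-T'/T\geq2\mu$ by \eqref{eq:mills}. \qed

\medskip
Call $u$ \textit{good} if the empirical cdf of $u_1,\dots,u_n$ is everywhere within $n^{-1/5}$ of the uniform cdf and $H\leq K_0$, where $K_0$ is an absolute constant chosen in the next proof. Otherwise call $u$ \textit{bad}. A good $u$ has $\sigma^2=(1+o(1))n/6$, so Lemma \ref{lem:asy} applies to it.

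\begin{lem}\label{lem:law}
There is an absolute constant $m_0$ such that the following hold for all large even $n$.
\begin{enumerate}[label=(\alph*)]
\item For $0<r\leq1$, we have $cr^\gamma\leq F_n(r)\leq Kn^4r^\gamma$ and
\[
\E[H;\,R\leq r,\ u\text{ bad}]\leq e^{-c\sqrt n}r^\gamma.
\]
In particular, $\lambda(m,n)\geq cm^{1-\gamma}\geq c/m$.
\item For $m\geq m_0$, the right side of \eqref{eq:red2} is at least $\lambda(m,n)/(5m)$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:law}}
(a) Since $D=p/\beta\geq1/(n+1)$, we have $\prod x_i(1-x_i)\leq(n+1)^2\prod u_i$. Therefore $\E H^{(k+1)/2}\leq(n+1)\pi^n$. This gives $\E H^6\leq K$, and $\PP(H>K_0)\leq e^{-n}$ for a suitable $K_0$.

By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart (1990)), the empirical cdf of the $x_i$ is within $n^{-1/4}$ of the uniform cdf with probability at least $1-2e^{-2\sqrt n}$. On this event $|\mu(t)|\leq n^{3/4}$ and $\mu'(t)\geq n/7$. Then \eqref{eq:mu} gives $|u_i-x_i|\leq|t|\leq Kn^{-1/4}$ for all $i$. It follows that $\PP(u\text{ bad})\leq e^{-c\sqrt n}$.

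For $0<r<1$, Lemma \ref{lem:line}(a) shows that $\PP(R\leq r\mid u)$ is the value of $T$ at the unique $t$ with $R(t)=r$. The two upper bounds now follow from \eqref{eq:crude} and the Cauchy--Schwarz inequality. The lower bound follows from Lemma \ref{lem:asy}(c), and the bound on $\lambda$ from \eqref{eq:lambda}.

(b) Given $u$, the variable $R$ has a density. Let $f_n$ be the mean of these densities. For $r\leq r_0$, Lemma \ref{lem:asy}(d) and part (a) give
\[
rf_n(r)\geq\tfrac32\PP(R\leq r,\ u\text{ good})\geq\tfrac43F_n(r).
\]
In particular $F_n(r)\leq(r/r_0)^{4/3}$. By \eqref{eq:lambda} and \eqref{eq:dlambda}, the right side of \eqref{eq:red2} equals
\[
m\int_0^1(1-r)^{m-2}\big\{(1-r)(rf_n-F_n)-2mF_n\,rf_n\big\}\,dr.
\]
Let $r_1=m^{-9/10}$, with $m$ large. For $r\leq r_1$ we have $mF_n\leq Km^{-1/5}$ and $rf_n-F_n\geq rf_n/4$. So the expression in braces is at least $rf_n/5\geq F_n/4$. For $r>r_1$ it is at least $F_n/4-2-2mf_n$. The whole is therefore at least
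\[
\frac{\lambda(m,n)}{4(m-1)}-Km^2(1-r_1)^{m-2}.
\]
Since $\lambda(m,n)\geq c/m$, this proves (b). \qed

\begin{lem}\label{lem:calc}
Let $\chi(t)=2\int_0^1(1-u)u(t)\,du$ and $\omega(t)=6\int_0^1u(1-u)u(t)\,du$. Then
\[
G_\infty(t)=-3+e^{-t}+\frac{3\omega(t)-\chi'(t)/\chi(t)}{\chi(t)}>0\quad\text{for all }t\geq0.
\]
\end{lem}

\pf{Lemma \ref{lem:calc}}
At $t=0$ we have $\chi=1/3$, $\chi'=1/6$ and $\omega=1/2$, so $G_\infty(0)=1$. Let $t=2\theta>0$. Put $\psi=\theta\coth\theta-1$, with primes on $\psi$ denoting derivatives in $\theta$. Then
\[
\psi'=\coth\theta-\frac{\theta}{\sinh^2\theta},\qquad\psi''=\frac{2\psi}{\sinh^2\theta}.
\]
For $y=2u-1$, we have
\[
2u(t)-1=y+\frac{(1-y^2)\sinh\theta}{\cosh\theta+y\sinh\theta}=\coth\theta-\frac1{\sinh\theta\,(\cosh\theta+y\sinh\theta)}.
\]
Let $y$ be uniform on $[-1,1]$. The last expression has mean $\psi'$ and is strictly concave in $y$, so $\psi'<\tanh\theta$. The middle expression then shows that $(1-y^2)/(\cosh\theta+y\sinh\theta)$ has mean $\psi'/\sinh\theta$. Together with the identity
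\begin{equation}\label{eq:shift}
u(t)-u=(1-e^{-t})(1-u)u(t),
\end{equation}
this gives
\[
\chi=\frac{\psi'}{1-e^{-t}},\qquad\frac{2\chi'}\chi=\frac{\psi''}{\psi'}+1-\coth\theta,\qquad2\omega=1+\coth\theta-\frac{3\psi'}{2\sinh^2\theta}.
\]
Substituting these, we find
\[
G_\infty=(1+e^{-t})\Big(\frac{\tanh\theta}{\psi'}-1\Big)+\frac{1-e^{-t}}{2(\psi'\sinh\theta)^2}\Big(4\theta\psi'-2\psi-\frac92(\psi')^2\Big).
\]
The first term is positive. For the second, put $A=\theta\psi'$ and note that $\theta^2=A+\psi+\psi^2$. Hence
\[
\theta^2\Big(4A-2\psi-\frac92(\psi')^2\Big)=(4A-2\psi)\psi^2-\frac12(2\psi-A)^2.
\]
Convexity of $\psi$ gives $A\geq\psi$. The function $\psi/\theta^2=\sum_{j\geq1}2/(\theta^2+\pi^2j^2)$ decreases from $1/3$, which gives $A\leq2\psi$ and $3\psi\leq\theta^2$. Thus $0\leq2\psi-A\leq\min\{\psi,\psi^2\}$, and the last display is at least $2\psi^3-\psi^3/2>0$. \qed

\begin{lem}\label{lem:first}
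For all large even $n$ and all $m\geq n$,
\[
\lambda(m,n-2)\geq(1+cn^{-3/2})\,\lambda(m,n).
\]
\end{lem}

\pf{Lemma \ref{lem:first}}
We split the range of $m$ at $e^{Bn}$, where $B\geq2$ is an absolute constant chosen in Case (I).

\medskip\noindent
\underline{Case (I): $m\geq e^{Bn}$.} In this case the constants $c,K$ do not depend on $B$. Let $\tilde u$ be the base point of $(x_1,\dots,x_{n-2})$ in dimension $n-2$, and mark the quantities attached to it with a tilde. Then $\tilde u_i=u_i(s)$ for a number $s$ determined by $u$. Fix $r\leq e^{-Bn/2}$, and define $t_1,t_2$ by $R(t_1)=\tilde R(t_2)=r$. Then
\[
F_n(r)=\E\,T(t_1),\qquad F_{n-2}(r)=\E\,\tilde T(t_2),
\]
and $t_1,t_2\geq B/2\geq1$ by \eqref{eq:crude}.

Suppose that $u$ is good. By Lemma \ref{lem:line}(b), both $\sum_{i\leq n-2}u_i$ and $\sum_{i\leq n-2}u_i(s)$ equal $k+O(1)$. So $\mu(s)-\mu(0)=O(1)$, and $s=O(1/n)$ by \eqref{eq:mu}. Hence $\tilde\sigma^2=\sigma^2+O(1)$, and $\tilde\mu(t)=\mu(t)+O(1)$ for all $t$. The derivative in $s$ of $\log(1-u_i(s)+u_i(s)e^t)$ is $u_i(s+t)-u_i(s)$, which lies in $[-1,1]$. Therefore
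\[
\log D(t)-\log\tilde D(t)\geq t-V-K,\qquad\text{where } V=-\log(u_{n-1}u_n).
\]
By Lemma \ref{lem:asy}(b),
\begin{equation}\label{eq:gap}
\log\tilde R(t_1)-\log\tilde R(t_2)=\log\tilde R(t_1)-\log R(t_1)\geq t_1-V-K.
\end{equation}
Let $\Xi(t)=2\log(e^t-1)-\log\mu(t)$. For $t\geq1$, \eqref{eq:mu} gives $\mu'/\mu\leq\frac32(1-e^{-t})^{-1}$, so that $\frac12\leq\Xi'\leq4$. On the same range, $cn\leq\tilde\mu\leq-(\log\tilde R)'\leq n$. By the mean value theorem, $\Xi(t_2)-\Xi(t_1)$ equals the left side of \eqref{eq:gap} times a number in $[1/(2n),K/n]$. Using Lemma \ref{lem:asy}(b) again,
\[
\log\frac{\tilde T(t_2)}{T(t_1)}=\Xi(t_2)-\Xi(t_1)+O(1/n)\geq\frac{B/4-K-KV}n.
\]
The vector $u$ is exchangeable. Both $T(t_1)$ and the property of being good are symmetric in its components. The average of $V$ over permutations of a good $u$ is $\frac{2(k+1)}n\log H\leq K$. Using $e^y\geq1+y$, we get
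\[
F_{n-2}(r)\geq\Big(1+\frac{B/4-K}n\Big)\PP(R\leq r,\ u\text{ good}).
\]
Fix $B$ with $B/4-K\geq3$. By Lemma \ref{lem:law}(a), $F_{n-2}(r)\geq(1+2/n)F_n(r)$ for all $r\leq e^{-Bn/2}$. This range includes all $r\leq m^{-1/2}$. So \eqref{eq:lambda} and $\lambda(m,n)\geq c/m$ give
\[
\lambda(m,n-2)\geq\Big(1+\frac2n\Big)\big(\lambda(m,n)-m(1-m^{-1/2})^{m-1}\big)\geq\Big(1+\frac1n\Big)\lambda(m,n).
\]

\noindent
\underline{Case (II): $n\leq m\leq e^{Bn}$.} Put $g=Q^{m-1}$ and
\[
\Delta=\frac{n(n-1)}m\big(\lambda(m,n-2)-\lambda(m,n)\big).
\]
Setting $x_i=1$ and $x_j=0$ turns $Q$ into the corresponding function for $n-2$ voters. A smooth function $h$ of one variable satisfies $h(1)=\int_0^1(h+xh')\,dx$ and $h(0)=\int_0^1(h-(1-x)h')\,dx$. Applying these in $x_i$ and $x_j$ and summing over $i\neq j$, we get
\[
\Delta=\E\Big[(n-1)\sum_i(2x_i-1)\partial_ig-\sum_{i\neq j}x_i(1-x_j)\partial_i\partial_jg\Big].
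\]
Let $S^{(ij)}$ omit the terms $i$ and $j$. Then $\partial_i\partial_jQ=\PP_x(S^{(ij)}=k-2)-\PP_x(S^{(ij)}=k-1)$. Counting pairs formed by a one and a zero gives
\[
\sum_{i\neq j}x_i(1-x_j)\partial_i\partial_jQ=(k^2-1)\alpha-k^2\beta.
\]
By \eqref{eq:count} and \eqref{eq:tau}, $\sum_{i\neq j}x_i(1-x_j)\tau_i\tau_j=\Lambda\alpha\beta$, where
\[
\Lambda=k^2+k-J\geq0,\qquad J=\sum_i(1+\delta_i)^2u_i(1-u_i).
\]
Note that $\Lambda$ and $J$ depend on $u$ only. With $\phi(q)=q^{m-1}$, we obtain
\begin{equation}\label{eq:local}
\Delta=\E\Big[\phi'(Q)\big\{(3k^2-k)\beta-(3k^2+k-2)\alpha\big\}-\Lambda\alpha\beta\,\phi''(Q)\Big].
\end{equation}

Define
\[
X(t)=\sum_i(1+\delta_i)(1-u_i)u_i(t),\qquad Y(t)=\sum_i\delta_iu_i(t).
\]
By \eqref{eq:tau}, $Q'=\sum x_i(1-x_i)\tau_i=\alpha X$. By \eqref{eq:shift} and Lemma \ref{lem:line}(b), $\mu=(1-e^{-t})X-Y$. The function $\beta/(XD^2)=p/(XD^3)$ vanishes at $\pm\infty$. So integration by parts gives
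\[
\int\phi''(Q)\frac{\alpha\beta}{D^2}\,dt=\int\big(\phi'(Q)\big)'\frac p{XD^3}\,dt=\int\phi'(Q)\,\frac{3\mu+X'/X}X\,\frac\beta{D^2}\,dt.
\]
By Lemma \ref{lem:line}(a), \eqref{eq:local} becomes
\begin{equation}\label{eq:G}
\begin{gathered}
\Delta=(m-1)\E[Q^{m-2}\beta G],\\
G=3J-4k+(2k+2-3J)e^{-t}+\Lambda\,\frac{3Y-X'/X}X.
\end{gathered}
\end{equation}

Let $t_B=\log K_0+4B+2$, and let $\mathcal A$ be the event that $u$ is good and $0\leq t\leq t_B$. By Lemma \ref{lem:asy}(a), uniformly on $\mathcal A$,
\[
J/k\to\tfrac13,\qquad X/k\to\chi,\qquad X'/k\to\chi',\qquad Y\to\omega.
\]
Hence $G/k\to G_\infty$ uniformly on $\mathcal A$. By Lemma \ref{lem:calc} and continuity, $G\geq cn$ there. Also $\beta\geq\alpha\geq pR$ for $t\geq0$. Thus $\beta G\geq c\sqrt n\,R$ on $\mathcal A$.

To treat the complement, note that $Y$ and $X'/X$ lie in $[0,1]$, and that $X=Q'/\alpha\geq Q$. So \eqref{eq:crude} gives, for all $u$ and $t$,
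\[
Q\beta|G|\leq Kn^2\alpha(1+e^t)\leq Kn^2HR^{k/(k+1)}.
\]
The right side also bounds $\sqrt n\,QR$. We claim that
\begin{equation}\label{eq:off}
\E\big[HR^{k/(k+1)}Q^{m-3};\,\mathcal A^c\big]\leq e^{-c\sqrt n}m^{-1-\gamma}.
\end{equation}
For bad $u$, use Lemma \ref{lem:law}(a), \eqref{eq:power} and $m^{1/(k+1)}\leq e^{2B}$. For good $u$ and $t<0$, we have $R>r_0$. The contribution is then at most $K_0(1-r_0)^{m-3}$, which suffices as $m\geq n$. For good $u$ and $t>t_B$, \eqref{eq:crude} gives $R\leq e^{-n}m^{-2}$. The contribution is then at most $K_0F_n(e^{-n}m^{-2})\leq Kn^4e^{-n}m^{-2\gamma}$. This proves \eqref{eq:off}, and so
\[
\Delta\geq c\sqrt n\,(m-1)\E[RQ^{m-2}]-Kn^2e^{-c\sqrt n}m^{-\gamma}.
\]
Lemma \ref{lem:law}(b) implies $\lambda(m-1,n)\geq\lambda(m,n)$. By \eqref{eq:dlambda}, this says that $(m-1)\E[RQ^{m-2}]\geq\lambda(m,n)/m$. Since $\lambda(m,n)/m\geq cm^{-\gamma}$, we conclude that $\Delta\geq c\sqrt n\,\lambda(m,n)/m$, as required. \qed

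\medskip
The remaining lemmas deal with the range $3\leq m\leq n^{12}$, in which ties between winners cannot be ignored. Put $L=\log n$. A quantity is \textit{negligible} if it is $O(n^{-A})$ for every $A$, and an event is negligible if its probability is. A union of $m^K$ uniformly negligible events is negligible.

We use the following consequence of Feller's (1943) extension of Cram\'er's theorem. Suppose that $Y_1,\dots,Y_N$ are independent and centered, with $|Y_i|\leq K$ and $s_N^2=\sum\E Y_i^2\geq cN$. Then
\begin{equation}\label{eq:cramer}
\PP\Big(\sum_i Y_i>zs_N\Big)=(1+o(1))\bar\Phi(z)\quad\text{uniformly in }z\leq K\log N.
\end{equation}
A change of $o(1/\log N)$ in $z$ does not affect this statement.

For an electorate of size $N\in[n/2,2n]$, of either parity, put
\[
\xi_a=\sqrt{12/N}\,\sum_i(U_{ia}-\tfrac12).
\]
Call $a$ \textit{ordinary} if $|\xi_a|\leq L$ and $|\sum_iU_{ia}(1-U_{ia})-N/6|\leq\sqrt nL$. By Hoeffding's inequality, all alternatives are ordinary outside a negligible event. Given $U_a$, the margin $M_{ba}$ has mean $-\xi_a\sqrt{N/3}$ and variance $4\sum_iU_{ia}(1-U_{ia})$. So for ordinary $a$, \eqref{eq:cramer} gives
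\begin{equation}\label{eq:md}
\PP(M_{ba}>y\mid U_a)=(1+o(1))\bar\Phi(\xi_a/\sqrt2)\quad\text{uniformly in }|y|\leq2n^{0.49}.
\end{equation}

For an ordered pair $e=(a,b)$, write $\varepsilon_{ie}=\sgn(U_{ib}-U_{ia})$ and $M_e=\sum_i\varepsilon_{ie}=M_{ba}$. Call $e$ \textit{$h$-tight} if $d(a)\leq h$ and $M_e\geq-h$. Let $V_2$ and $V_3$ count the tuples $(e,f)$ and $(e,f,g)$ of $n^{0.26}$-tight pairs that are distinct as unordered pairs and satisfy $M_e=M_f=1$.

\begin{lem}\label{lem:count}
Let $n$ be large and $3\leq m\leq n^{12}$. Then $C(m,n)\leq L^7/m$. For an electorate of size $n+1$,
\[
\E V_2\leq n^{-0.9}/m,\qquad\E V_3\leq n^{-1.15}/m.
\]
\end{lem}

\pf{Lemma \ref{lem:count}}
First take any size $N\in[n/2,2n]$, and put $\ell=n^{0.49}$. Let $\mathcal S$ be the set of ordinary $a$ with $\bar\Phi(\xi_a/\sqrt2)\leq L^2/m$. If $a\in\mathcal S$, then $\exp(-(\xi_a)_+^2/4)\leq KL^3/m$. Since $\E e^{s\xi_a}\leq e^{s^2/2}$ for all $s$, it follows that $\PP(a\in\mathcal S)\leq KL^6/m^2$. So $|\mathcal S|$ is binomial with mean at most $KL^6/m$.

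Given $U_a$, the margins $M_{ba}$ are iid. If $a$ is ordinary and not in $\mathcal S$, then by \eqref{eq:md} the event $d(a)\leq\ell$ has conditional probability at most $(1-L^2/(2m))^{m-1}$, which is negligible. If $a\in\mathcal S$, the number of $b$ with $M_{ba}\geq-\ell$ is conditionally binomial with mean at most $2L^2$. Thus, outside a negligible event, every $a$ with $d(a)\leq\ell$ lies in $\mathcal S$, and the number $V_*$ of $\ell$-tight pairs is at most $L^3|\mathcal S|$. This gives $C(m,n)\leq L^7/m$ and $\E V_*^3\leq L^K/m$.

Now take $n+1$ voters and set aside $n_1=\lfloor n^{0.96}\rfloor$ of them. Outside a negligible event, they contribute at most $n^{0.485}$ in absolute value to each margin. Every $n^{0.26}$-tight pair is then $\ell$-tight for the other voters.

Fix $j\leq3$ pairs that are distinct as unordered pairs. The vector of the $j$ signs of one voter has one of finitely many laws. For each coordinate, this law has two atoms that differ in that coordinate only, obtained by swapping two adjacent alternatives. Its characteristic function at $(s_1,\dots,s_j)$ therefore has modulus at most $1-c\sum_l\sin^2s_l$. By Fourier inversion, the sum over the $n_1$ voters takes any given value with probability at most $Kn_1^{-j/2}$.

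Condition on the other voters, and note that an $n^{0.26}$-tight pair $g$ has $|M_g|\leq n^{0.26}$. Up to negligible terms, we get $\E V_2\leq Kn_1^{-1}L^K/m$ and $\E V_3\leq Kn^{0.26}n_1^{-3/2}L^K/m$. These imply the stated bounds. \qed

\medskip
From now on the electorate has odd size $N=n+1=2k+1$. Put
\[
d_*=\min_ad(a),\qquad\cE=\{(a,b):d(a)=M_{ba}=1\}.
\]
For a set $E$ of ordered pairs, let $\cG(E)$ be the set of rankings with the following property: some $a$ that occurs as a first entry in $E$ is ranked below every $b$ with $(a,b)\in E$. Let $\nu$ be the uniform law on rankings, and let $\hat\nu$ be the empirical law of the $N$ rankings.

\begin{lem}\label{lem:ballot}
Under (A.1) and (A.2),
\begin{equation}\label{eq:ballot}
C(m,n)-C(m,n+2)=\E\big[(\hat\nu-\nu)(\cG(\cE));\,d_*=1\big].
\end{equation}
Uniformly in $3\leq m\leq n^{12}$, the right side equals
\[
\frac{\PP(d_*=1)}{2N}+O\big(n^{-1.6}/m\big).
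\]
\end{lem}

\pf{Lemma \ref{lem:ballot}}
Deleting a uniformly chosen voter gives an impartial culture with $n$ voters. Adding an independent voter gives one with $n+2$. If $d_*\leq-1$, both have a winner, and if $d_*\geq3$, neither has. Let $d_*=1$. The deletion leaves a winner exactly when the deleted ranking is in $\cG(\cE)$. The addition creates one exactly when the reverse of the new ranking is in $\cG(\cE)$. This proves \eqref{eq:ballot}. We now split its right side according to $|\cE|$. The members of $\cE$ are $n^{0.26}$-tight and distinct as unordered pairs.

\emph{The part with $|\cE|=1$}: Exactly $k+1$ of the $N$ voters lie in $\cG(\cE)$, and $\nu(\cG(\cE))=1/2$. So the integrand is $1/(2N)$.

\emph{The part with $|\cE|\geq3$}: There are at most $m^{2j}$ sets $E$ of size $j$. By Hoeffding's inequality and a union bound, outside a negligible event $|(\hat\nu-\nu)(\cG(E))|\leq L\sqrt{|E|/n}$ for all $E$. Also $|\cE|\leq V_3$ when $|\cE|\geq3$. So replacing the integrand by $1/(2N)$ on this part costs at most $2Ln^{-1/2}\E V_3$ plus a negligible term. This is $O(n^{-1.6}/m)$.

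\emph{The part with $|\cE|=2$}: Fix $e,f$ that are distinct as unordered pairs, and put
\[
A_{ef}=\{d_*=1,\ \cE=\{e,f\}\},\qquad B_{ef}=\{M_e=M_f=1\}\supset A_{ef}.
\]
The indicator that voter $i$ lies in $\cG(\{e,f\})$ is $\frac14(1+\varepsilon_{ie})(1+\varepsilon_{if})$ if $e$ and $f$ have the same first entry. Otherwise it is $1-\frac14(1-\varepsilon_{ie})(1-\varepsilon_{if})$. So on $A_{ef}$ the integrand is $1/(2N)\pm\Theta/4$, where the sign depends only on $e,f$, and
\[
\Theta=\frac1N\sum_i\varepsilon_{ie}\varepsilon_{if}-\rho,\qquad\rho=\E\,\varepsilon_{1e}\varepsilon_{1f}\in\{0,\pm\tfrac13\}.
\]
It remains to bound the sum over $\{e,f\}$ of the absolute values of
\begin{equation}\label{eq:split}
\E[\Theta;A_{ef}]=\E[\Theta\mid B_{ef}]\,\PP(A_{ef})+\PP(B_{ef})\operatorname{Cov}(\Theta,1_{A_{ef}}\mid B_{ef}).
\end{equation}

Call $(\varepsilon_{ie},\varepsilon_{if})$ the type of voter $i$. On $B_{ef}$, the types $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ occur $k+1-I$, $k-I$, $I$, $I$ times, for some integer $I$. Here $I=j_0-N\Theta/4$ with $j_0=N(1-\rho)/4$. With $\kappa=(1-\rho)/(1+\rho)$, the probability $\PP(I=j\mid B_{ef})$ is proportional to $\kappa^{2j}/\{(k+1-j)!\,(k-j)!\,j!^2\}$. Comparing consecutive terms gives
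\begin{equation}\label{eq:hyper}
\E[I^2\mid B_{ef}]=\kappa^2\,\E[(k+1-I)(k-I)\mid B_{ef}].
\end{equation}
Stirling's formula for the term nearest to $j_0$ shows that $\PP(B_{ef})\geq cn^{-3/2}$. So Hoeffding's inequality gives $|\Theta|\leq Ln^{-1/2}$ outside a negligible event, even conditionally on $B_{ef}$. Expand \eqref{eq:hyper} around $j_0$, using $j_0=\kappa(k-j_0)+O(1)$. This gives
\[
n\,\big|\E[I-j_0\mid B_{ef}]\big|\leq Kn+K\E[(I-j_0)^2\mid B_{ef}]\leq KnL^2.
\]
Thus $\E[\Theta\mid B_{ef}]=O(L^2/n)$. The first terms in \eqref{eq:split} therefore add up to at most $KL^2n^{-1}\E V_2=O(n^{-1.6}/m)$ in absolute value.

For the covariance we couple two profiles $\Pi,\Pi'$, each having the conditional law given $B_{ef}$. The order of the voters plays no role. Draw their counts $I,I'$ independently. Give the two profiles as many common voters of each type as these counts allow. Complete each profile with $|I-I'|$ pairs of voters of opposite types. All rankings are drawn independently and uniformly from their types.

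Reversal of a ranking maps each type onto its opposite and changes the sign of every comparison. Hence a pair of voters of opposite types contributes mean zero to \textit{every} margin. Outside a negligible event $|I-I'|\leq\sqrt nL$. By Hoeffding's inequality, outside a further negligible event, all margins of $\Pi$ and $\Pi'$ differ by at most $h/2$, where $h=n^{0.26}$. Since $\Pi'$ is independent of $I$ and the coupling is symmetric,
\begin{align*}
|\operatorname{Cov}(\Theta,1_{A_{ef}}\mid B_{ef})|&=\big|\E\big[\Theta(\Pi)\{1_{A_{ef}}(\Pi)-1_{A_{ef}}(\Pi')\}\big]\big|\\
&\leq2Ln^{-1/2}\,\PP(\Pi\in A_{ef},\ \Pi'\notin A_{ef})+\text{a negligible term}.
\end{align*}

Suppose that the margins differ by at most $h/2$, that $\Pi\in A_{ef}$, and that $V_3=0$ for $\Pi$. We claim that $\Pi'\in A_{ef}$. If $d(a)>h$ in $\Pi$, then $d(a)>1$ in both profiles. Let $d(a)\leq h$ in $\Pi$, and take $b\neq a$. If $\{a,b\}$ is the unordered pair of $e$ or $f$, then $M_{ba}$ is the same in both profiles. Otherwise $(a,b)$ is not $h$-tight in $\Pi$, so $M_{ba}<-1$ in both. Hence $d_*$ and $\cE$ are the same in both profiles, which proves the claim.

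So the second term in \eqref{eq:split} is at most $2Ln^{-1/2}\PP(A_{ef},\,V_3\geq1)$ in absolute value, up to a negligible term. The events $A_{ef}$ are disjoint. These terms therefore add up to at most $2Ln^{-1/2}\E V_3$ plus a negligible term, which is $O(n^{-1.6}/m)$. \qed

\begin{lem}\label{lem:lower}
For large $n$ and $3\leq m\leq n^{12}$, we have $\PP(d_*=1)\geq cL^{-4}n^{-1/2}/m$.
\end{lem}

\pf{Lemma \ref{lem:lower}}
Let $E_{ab}$ be the event that $M_{ba}=1$, that $a$ beats all alternatives other than $b$, and that $b$ is beaten by some alternative. This event implies $d_*=1$. A tournament has at most three vertices with exactly one loss, so at most three of these events occur together. Hence $\PP(d_*=1)\geq m(m-1)\PP(E_{12})/3$.

We have $\PP(M_{21}=1)\geq cn^{-1/2}$. Condition on any values of the signs $\sgn(U_{i2}-U_{i1})$ that sum to $1$. The pairs $(U_{i1},U_{i2})$ remain independent. Now $\xi_1$ has mean $O(n^{-1/2})$ and variance $2/3$, while $\xi_1+\xi_2$ has mean $0$ and variance $2$. Define $z<z'$ by
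\[
\bar\Phi(z/\sqrt2)=\frac1{mL},\qquad\bar\Phi(z'/\sqrt2)=\frac1{3mL}.
\]
Then $z\to\infty$, $z'/z\to1$ and $z'=O(\sqrt L)$. If $\xi_1>z'$ and $\xi_2>z$, then $\xi_1+\xi_2>2z$. So by \eqref{eq:cramer}, the event $\{\xi_1>z',\ \xi_2\leq z\}$ has conditional probability at least
\[
(1+o(1))\bar\Phi\big(z'\sqrt{3/2}\big)-(1+o(1))\bar\Phi\big(z\sqrt2\big)\geq c\,\bar\Phi(z'/\sqrt2)^3\geq c(mL)^{-3}.
\]
Suppose that this event occurs and that $1$ and $2$ are ordinary. Given $U_1,U_2$, let $r_a$ be the probability that a further alternative beats $a$, for $a=1,2$. By \eqref{eq:md}, $r_1\leq0.4/(mL)$ and $r_2\geq0.9/(mL)$. Hence
\[
\PP(E_{12}\mid U_1,U_2)\geq(1-r_1)^{m-2}-(1-r_2)^{m-2}\geq c/L.
\]
The event that $1$ or $2$ is not ordinary is negligible. So $\PP(E_{12})\geq cn^{-1/2}m^{-3}L^{-4}$, and the lemma follows. \qed

\subsection{Proofs of the main results}\mbox{}

\medskip
\pf{Theorem \ref{theo:1}}
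Choose $n_0$ so that Lemma \ref{lem:law} holds for all even $n\geq n_0$.

\medskip\noindent
\underline{Case (I): $n\geq n_0$ and $m\geq m_0$.} By Lemma \ref{lem:reduce} and Lemma \ref{lem:law}(b),
\[
C(m,n)-C(m+1,n)\geq\frac{\lambda(m,n)}{5m}\geq\frac{C(m,n)}{5m}.
\]

\noindent
\underline{Case (II): $n<n_0$.} There are finitely many such $n$, and each has $\gamma-1\geq1/3$. By Lemma \ref{lem:fixed}, the difference is at least $C(m,n)/(5m)$ for all large $m$.

\medskip\noindent
\underline{Case (III): $m<m_0$.} Fix $m$ and let $n\to\infty$. Two winners must tie with each other, so $\lambda(m,n)-C(m,n)\leq m^2\PP(M_{12}=0)\to0$. By \eqref{eq:md} and the central limit theorem, $R$ converges in law to $\bar\Phi(\xi/\sqrt2)$ with $\xi$ standard normal. The limit has density $f(r)=\sqrt2\exp(-\Phi^{-1}(r)^2/2)$. This density is symmetric about $1/2$ and strictly increasing on $(0,1/2)$. By \eqref{eq:dlambda} and integration by parts, $C(m,n)-C(m+1,n)$ converges to
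\[
\int_0^1f'(r)\,r(1-r)^m\,dr=\int_0^{1/2}f'(r)\,r(1-r)\big\{(1-r)^{m-1}-r^{m-1}\big\}\,dr>0.
\]
There are finitely many such $m$, so the difference is at least $c\geq cC(m,n)/m$ for all large $n$.

\medskip
The three cases cover all pairs with $\max\{m,n\}$ large enough. \qed

\medskip
\pf{Theorem \ref{theo:2}}
In the first two cases, $n$ exceeds a large absolute constant.

\medskip\noindent
\underline{Case (I): $m\leq n^{12}$.} By Lemmas \ref{lem:ballot}, \ref{lem:lower} and \ref{lem:count},
\[
C(m,n)-C(m,n+2)\geq\frac{cL^{-4}n^{-3/2}-Kn^{-1.6}}m\geq\frac{L^7}{n^2m}\geq\frac{C(m,n)}{n^2}.
\]

\noindent
\underline{Case (II): $m>n^{12}$.} By \eqref{eq:red1}, \eqref{eq:power} and Lemma \ref{lem:law}(a),
\[
\lambda(m,n)-C(m,n)\leq Kn^8m^{2-2\gamma}\leq Kn^8m^{1-\gamma}\lambda(m,n)\leq n^{-3}\lambda(m,n).
\]
The last step uses $\gamma\to2$. Applying Lemma \ref{lem:first} with $n+2$ in place of $n$, we get
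\[
C(m,n+2)\leq\lambda(m,n+2)\leq(1-cn^{-3/2})\lambda(m,n)\leq(1-n^{-2})C(m,n).
\]

\noindent
\underline{Case (III): the finitely many remaining $n$.} Since $\gamma_{n+2}>\gamma_n$, Lemma \ref{lem:fixed} shows that $C(m,n+2)/C(m,n)\to0$ as $m\to\infty$. So the bound holds for all large $m$. \qed

\medskip
\pf{Theorem \ref{theo:3}}
We apply \eqref{eq:ballot} with $m=3$. On $\{d_*=1\}$ the majority relation is a cycle, and $\cE$ consists of the arcs of this cycle that have margin $1$. The set $\cG(\cE)$ consists of the rankings that agree with at least one of these arcs. If $|\cE|=1$, the integrand is $1/(2N)$. If $|\cE|=3$, then $\cG(\cE)$ contains every ranking and the integrand is $0$.

Let $\cE=\{e,f\}$, and use the notation of the proof of Lemma \ref{lem:ballot}. Here $\rho=-1/3$ and $\kappa=2$. The only ranking outside $\cG(\cE)$ is the one of type $(-,-)$. So the integrand is $1/6-Y/N$, where now $Y=k-I$. Equation \eqref{eq:hyper} reads
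\[
k^2=3\E[Y^2\mid B_{ef}]+(2k+4)\E[Y\mid B_{ef}].
\]
By Jensen's inequality, this forces $\E[Y\mid B_{ef}]<k/3<N/6$.

Given $B_{ef}$ and $I$, the margin of the third arc is $-1+\Sigma_{2I}$, where $\Sigma_j$ is a sum of $j$ independent fair signs. The event $A_{ef}$ occurs exactly when $\Sigma_{2I}\geq4$. Its conditional probability is nondecreasing in $I$, because
\[
\PP(\Sigma_{2j+2}\geq4)-\PP(\Sigma_{2j}\geq4)=\tfrac14\{\PP(\Sigma_{2j}=2)-\PP(\Sigma_{2j}=4)\}\geq0.
\]
Also $\PP(A_{ef})>0$, since $k\geq2$. An increasing and a decreasing function of $I$ have nonpositive covariance. Hence $\E[Y\mid A_{ef}]\leq\E[Y\mid B_{ef}]<N/6$. So each $A_{ef}$ makes a strictly positive contribution to \eqref{eq:ballot}, and $C(3,n)>C(3,n+2)$.

Now let $n\geq6$ be even, and put $q=1-C(3,n)$. This is the probability that three given alternatives beat one another cyclically, and $q>0$ by the first part. Among four alternatives there are at most two cyclic triples. Let $q_1$ and $q_2$ be the probabilities of exactly one and exactly two, so that $q_1+2q_2=4q$. Let $q_0$ be the probability that some triple is cyclic and the fourth alternative ties with all its members.

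With two cyclic triples there is no winner. With exactly one, either the profile or its reversal has no winner, unless the fourth alternative ties with all the others. Therefore
\[
1-C(4,n)\geq q_2+\tfrac12(q_1-q_0)=2q-\tfrac12q_0.
\]
Condition on the rankings of the alternatives $1,2,3$. The voters then prefer $4$ to $1$ independently, with probabilities in $\{\frac14,\frac12,\frac34\}$. By Fourier inversion, the conditional probability of $M_{41}=0$ is at most
\[
\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac34\sin^2\frac s2\Big)^{n/2}ds\leq\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac34\sin^2\frac s2\Big)^2ds=\frac{59}{128}<\frac12.
\]
Summing over the four triples gives $q_0<2q$. Hence $1-C(4,n)>q$, that is, $C(3,n)>C(4,n)$. \qed

\end{document}
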